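\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\D}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oa}{\overline{\alpha}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newtheoremstyle{break}{10pt}{10pt}{\itshape}{}{\bfseries}{}{\newline}{}
\theoremstyle{break}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
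\numberwithin{equation}{section}

\title{A short proof of the long-time existence criterion\\
for the Ricci flow coupled with harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M\"uller's theorem on the system
\[
\dt g=-2\Rc+2\alpha\,\D\phi\otimes\D\phi,\qquad \dt\phi=\tau_g\phi
\]
on closed manifolds: if $\alpha(t)$ is non-increasing and bounded away from zero, a bound for the curvature of $g$ controls all derivatives of the curvature and of $\phi$, and the flow can be continued. The proof iterates one first-order estimate within a class of reaction-diffusion systems that is stable under differentiation. No higher order evolution equation is computed. We also obtain M\"uller's no local collapsing theorem from the concavity of one function of time, without the reduced volume, the $\sW$-entropy or a logarithmic Sobolev inequality.
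\end{abstract}

\section{Introduction and main results}

Let $(M^m,g)$ and $(N^n,\gamma)$ be closed Riemannian manifolds. Eells and Sampson \cite{ES} constructed harmonic maps by moving a map $\phi:M\to N$ in the direction of its tension field $\tau_g\phi$. For a general target, their flow may blow up in finite time although the geometry of $M$ never changes. Hamilton's Ricci flow \cite{H82}, on the other hand, exists for as long as its curvature is bounded. The sharp derivative estimates behind this fact are due to Bando \cite{Bando} and Shi \cite{Shi}.

M\"uller \cite{Mu} joined the two equations by means of a coupling function $\alpha(t)$,
\begin{equation}
\left\{\begin{aligned}
\dt g&=-2\Rc+2\alpha\,\D\phi\otimes\D\phi,\\
\dt\phi&=\tau_g\phi,
\end{aligned}\right.\tag*{$(RH)_\alpha$}
\end{equation}
extending the work of List \cite{List} on real-valued $\phi$. His main discovery is that the map can no longer blow up on its own. If $\alpha$ is non-increasing and bounded away from zero, and $\abs{\Rm}$ is bounded on a finite interval $[0,T)$, then
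\[
\abs{\D\phi}^2\le\tfrac Kt,\qquad
\abs{\D^k\Rm}^2+\abs{\D^{k+2}\phi}^2\le C_k\big(\tfrac Kt\big)^{k+2}\quad(k\ge0),
\]
and the solution continues past $T$ \cite[Theorems 6.10 and 6.13]{Mu}. Our aim is to prove this result in a simpler way, with the same hypotheses and the same dependence of the constants. The precise statements are Theorems \ref{thm:est} and \ref{thm:ext}.

M\"uller's proof determines the form of the evolution equations of $\D^k\Rm$ and $\D^{k+2}\phi$ for every $k$ and estimates the resulting multi-index sums. It then applies the maximum principle to two test functions of product type, one for $\D^2\phi$ and one for the induction step. Later work builds on these results; see Di Matteo \cite{DM}, or Zhu and Cheng \cite{ZC}, who show that a Ricci bound already implies a bound for $\Rm$. An induction over the $k$-th order equations is also the usual method for related coupled systems, as in H.~Huang \cite{Hu} and Fadel et al.~\cite{FFLMS}.

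The paper is organized as follows. In Section 2 we recall short-time existence and derive the evolution equations for $R-\alpha\abs{\D\phi}^2$, $\D\phi$ and $\Rm$. These equations are M\"uller's, and we include proofs. We use Uhlenbeck's trick \cite{H86} in the form of a connection on space-time, as in Andrews and Hopper \cite{AH}. Under the Ricci flow, the commutator of $\D$ with the heat operator of this connection is well known to contain no derivative of the curvature. The same is true for $(RH)_\alpha$.

Section 3 contains the main argument. We call a list $U$ of tensors \emph{closed} if it contains $\D\phi$ and solves a heat equation whose right-hand side is a polynomial in $U$. The tensor $\D\phi$ is closed by itself. If $U$ is closed, then so is $(U,\D U,\Rm)$, and bounds for $U$ and $\Rm$ give a bound for $\D U$. Iterating this one lemma and rescaling proves all the estimates. The test function $t\abs{\D U}^2+C\abs{U}^2$ is Bernstein's classical one, used for the Ricci flow in \cite[Section 7]{H95}. Our contribution is the closure property, which replaces the higher order equations, their bookkeeping and the separate treatment of $\D^2\phi$.

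Section 4, which is independent of Section 3, treats M\"uller's other theorem on finite-time singularities, the absence of local collapsing \cite[Theorem 8.4]{Mu}. He derives it from the reduced volume and a local version of the derivative estimates. He also points out the shorter route through Perelman's $\sW$-entropy \cite{Pe}, which needs a logarithmic Sobolev inequality. We use only that the entropy power of an adjoint heat solution lies below its tangent line. Concavity of the entropy power is due to Costa \cite{Co} in $\RR^m$. For the Ricci flow this quantity was studied by Li and Li \cite{LL} (their preprint states convexity, whereas the computation below gives concavity), and it is close to Ye's log entropy \cite{Ye}. The two underlying relations come from Perelman's work, and Huang and Peng \cite{HP} use them to prove the monotonicity of $\sW$. We apply them directly. The choice of radius in the last step is adapted from the standard proof of non-collapsing under a scalar curvature bound \cite[Section 13]{KL}.

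The appendix proves two general commutator identities. No result of \cite{Mu} is used as an input.

\section{Short-time existence and evolution equations}

All solutions and coupling functions are smooth. When we speak of continuing a flow past $T$, it is understood that $\alpha$ is given beyond $T$. Latin indices refer to a $g(t)$-orthonormal frame $e_i$ and are summed when repeated. We write
\[
\phi_i=\D_i\phi,\qquad \phi_{ij}=\D_i\phi_j=\phi_{ji},\qquad \tau=\tau_g\phi=\phi_{pp},\qquad \Phi_{ij}=\scal{\phi_i,\phi_j}.
\]
The tensor $\sS$ has components $S_{ij}=R_{ij}-\alpha\Phi_{ij}$ and trace $S=R-\alpha\abs{\D\phi}^2$, so that $\dt g=-2\sS$. The curvature of a connection is $[\D_X,\D_Y]-\D_{[X,Y]}$, and $R^N$ is that of $N$. As usual, $A*B$ stands for a linear combination of metric contractions of $A\otimes B$ with constant coefficients.

\subsection{Short-time existence}

The following combines the arguments of DeTurck \cite{DeT} and of Eells and Sampson \cite{ES}.

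\begin{prop}\label{prop:short}
For smooth initial data $(g_0,\phi_0)$, the flow $(RH)_\alpha$ has a solution for a short time.
\end{prop}

\begin{proof}
Embed $N$ isometrically in $\RR^d$ and let $\pi$ be the nearest-point projection of a tubular neighbourhood onto $N$. Let $D$ be the connection of $g_0$ and put $V^k=g^{ij}(\Gamma_{ij}^k(g)-\Gamma_{ij}^k(g_0))$. For $\phi$ with values in the neighbourhood, consider
\[
\dt g=-2\Rc+\mathcal L_Vg+2\alpha\,\D\phi\otimes\D\phi,\qquad
\dt\phi=\Delta\phi+\D_V\phi-q,\qquad q:=d^2\pi(\phi)(\phi_p,\phi_p).
\]
By \cite{DeT}, this system for $w=(g,\phi)$ has the form $\dt w=g^{ij}D_iD_jw+b(x,t,w,Dw)$ with $b$ smooth. On a closed manifold, such a strictly parabolic system has a smooth short-time solution for smooth data \cite[Chapter 15]{Ta}. For $\rho=\phi-\pi(\phi)$, the chain rule gives $(\dt-\Delta-\D_V)\rho=d\pi(\phi)q$, which is orthogonal to $\rho$. Hence $\rho\equiv0$ by the maximum principle for $\abs\rho^2$. So $\phi$ maps into $N$ and $\Delta\phi-q=\tau$. Now pull back by the flow of $-V$.
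\end{proof}

\subsection{Evolution of $S$}

\begin{prop}\label{prop:S}
Along $(RH)_\alpha$ we have
\begin{align}
\D_iS_{ij}&=\tfrac12\D_jS-\alpha\scal{\tau,\phi_j},\label{eq:div}\\
(\dt-\Delta)S&=2\abs{\sS}^2+2\alpha\abs\tau^2-\dot\alpha\abs{\D\phi}^2.\label{eq:S}
\end{align}
If $\alpha\ge0$ is non-increasing, then for $t>0$
\begin{equation}\label{eq:grad}
\alpha\abs{\D\phi}^2\le R+\tfrac m{2t}.
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{eq:div} follows from $\D_iR_{ij}=\frac12\D_jR$. Together with the first variation formula for the scalar curvature, it gives
\[
\dt R=2\Delta S-2\D_j\D_iS_{ij}+2S_{ij}R_{ij}
=\Delta S+2\alpha\abs\tau^2+2\alpha\scal{\D_j\tau,\phi_j}+2S_{ij}R_{ij}.
\]
Since $\dt\abs{\D\phi}^2=2\scal{\D_j\tau,\phi_j}+2S_{ij}\Phi_{ij}$, we obtain \eqref{eq:S}. Now let $\alpha\ge0\ge\dot\alpha$. At a negative minimum of $tS$ on $M\times[0,t_1]$ we have $0\ge(\dt-\Delta)(tS)\ge S(1+\frac2mtS)$. Thus $tS\ge-\frac m2$ everywhere, which is \eqref{eq:grad}.
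\end{proof}

\subsection{Evolution of $\D\phi$ and $\Rm$}

Regard $TM$ and $\phi^*TN$ as bundles over space-time. On $\phi^*TN$ we use the pull-back connection. On $TM$ we extend the Levi-Civita connections by $\D_tX=\dt X-\sS(X)$. Both connections are metric. By a \emph{field} we mean a section of a tensor product $E$ of copies of $TM\cong T^*M$ and $\phi^*TN$. The symbol $\D$ denotes the spatial derivative, and $\Box:=\D_t-\Delta$. For any field $X$,
\begin{equation}\label{eq:norm}
\Box\abs X^2=2\scal{\Box X,X}-2\abs{\D X}^2.
\end{equation}
Let $\Omega$ be the curvature of $E$, with components $\Omega_{ij}$ and $\Omega_{ti}$, and set
\[
Y_i:=\Omega_{ti}-\D_p\Omega_{pi}.
\]
This endomorphism measures how far the connection is from moving by the Yang--Mills heat flow. Both $\Omega$ and $Y$ act on tensor products as derivations. By Lemma \ref{lem:comm},
\begin{equation}\label{eq:comm}
(\Box\D X)_i=\D_i\Box X-\alpha\Phi_{ip}\D_pX-2\Omega_{pi}\D_pX+Y_iX.
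\end{equation}

\begin{defn}
Let $U=(U^1,\dots,U^l)$ be a finite list of fields, with $\abs U^2=\sum\abs{U^a}^2$ and with $\D$, $\Box$ acting on each member. A \emph{polynomial} $P(U)$ is a finite sum of terms
\[
\alpha^s\,(B\circ\phi)*U^{a_1}*\dots*U^{a_r},\qquad r,s\in\{0,1,2,\dots\},
\]
where $B$ is a fixed smooth tensor field on $N$, or a finite list of such sums.
\end{defn}

The letter $P$ may denote a different polynomial at each occurrence, but the polynomials never depend on the solution. Since $N$ is compact, bounds for $\abs U$ and $\abs\alpha$ give a bound for $\abs{P(U)}$. If $\D\phi$ belongs to $U$, the Leibniz rule and $\D(B\circ\phi)=(\D B\circ\phi)*\D\phi$ give
\begin{equation}\label{eq:leibniz}
\D\big(P(U)\big)=P(U)*\D U+P(U),
\end{equation}
where the first term on the right is a sum of products with exactly one member of $\D U$ each.

\begin{prop}\label{prop:evol}
Along $(RH)_\alpha$ we have, on every bundle $E$,
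\begin{equation}\label{eq:Y}
\Omega_{ij}=P(\D\phi,\Rm),\qquad Y=P(\D\phi)*\D^2\phi+P(\D\phi).
\end{equation}
Moreover,
\begin{equation}\label{eq:evol}
\Box\D\phi=P(\D\phi),\qquad \Box\Rm=P(\D\phi,\D^2\phi,\Rm).
\end{equation}
\end{prop}

\begin{proof}
It suffices to check \eqref{eq:Y} on the two basic bundles. On $\phi^*TN$ we have $\Omega_{ij}=R^N(\phi_i,\phi_j)$ and $\Omega_{ti}=R^N(\tau,\phi_i)$, so
\[
Y_i=-R^N(\phi_p,\phi_{pi})-(\D_{\phi_p}R^N)(\phi_p,\phi_i).
\]
On $TM$ the spatial curvature is $\Rm$, and $\Omega_{ti}=\dt\Gamma_i+\D_i\sS$. The variation formula $\dt\Gamma_{ik}^l=-\D_iS_{kl}-\D_kS_{il}+\D_lS_{ik}$ and the contracted Bianchi identity give
\[
\scal{\Omega_{ti}e_k,e_l}=\D_lS_{ik}-\D_kS_{il},\qquad
\scal{(\D_p\Omega_{pi})e_k,e_l}=\D_lR_{ik}-\D_kR_{il}.
\]
The Ricci terms cancel in the difference, leaving
\begin{equation}\label{eq:YTM}
\scal{Y_ie_k,e_l}=\alpha(\D_k\Phi_{il}-\D_l\Phi_{ik})=\alpha\big(\scal{\phi_{ik},\phi_l}-\scal{\phi_{il},\phi_k}\big).
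\end{equation}
This proves \eqref{eq:Y}. For \eqref{eq:evol} we use the Ricci identity
\begin{equation}\label{eq:ricci}
\D_i\phi_{jk}-\D_j\phi_{ik}=R^N(\phi_i,\phi_j)\phi_k-d\phi\big(\Rm(e_i,e_j)e_k\big).
\end{equation}
Its trace is $\Delta\phi_i=\D_i\tau+R_{ip}\phi_p+R^N(\phi_p,\phi_i)\phi_p$, while $(\D_t\D\phi)_i=\D_i\tau+S_{ip}\phi_p$. Hence
\[
(\Box\D\phi)_i=-\alpha\Phi_{ip}\phi_p-R^N(\phi_p,\phi_i)\phi_p.
\]
Finally, by Lemma \ref{lem:comm}, $\Box\Rm$ is the sum of $\D_iY_j-\D_jY_i$, with $Y$ as in \eqref{eq:YTM}, and a polynomial in $(\D\phi,\Rm)$. Third derivatives of $\phi$ enter $\D_iY_j-\D_jY_i$ only through the left-hand side of \eqref{eq:ricci}, which is again such a polynomial.
\end{proof}

\section{Gradient estimates and long-time existence}

\subsection{Closed systems}

\begin{defn}
A finite list $U$ of fields is \emph{closed} if it contains $\D\phi$ and satisfies an equation $\Box U=P(U)$.
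\end{defn}

\begin{lemma}\label{lem:main}
Let $U$ be closed.
\begin{itemize}
\item[i)] The list $(U,\D U,\Rm)$ is closed.
\item[ii)] If $\abs U\le B$, $\abs{\Rm}\le1$ and $\abs\alpha\le\oa$ on $M\times[a,1]$, where $0\le a<1$, then
\[
(t-a)\abs{\D U}^2\le C\quad\text{on }M\times[a,1].
\]
Here $C$ depends only on $B$, $\oa$, $m$, $N$ and the equation of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{eq:comm} to each member of $U$, and insert \eqref{eq:leibniz} and \eqref{eq:Y}. Since $\D^2\phi$ is a member of $\D U$, the result is
\begin{equation}\label{eq:linear}
\Box\D U=P(U,\Rm)*\D U+P(U).
\end{equation}
Together with the equation for $\Rm$ in \eqref{eq:evol}, this proves i).

The right-hand side of \eqref{eq:linear} is affine in $\D U$, and in ii) its coefficients are bounded. So \eqref{eq:norm} gives a constant $A\ge1$ with
\[
\Box\abs U^2\le-2\abs{\D U}^2+A,\qquad \Box\abs{\D U}^2\le A\abs{\D U}^2+A.
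\]
Therefore
\[
\Box\big((t-a)\abs{\D U}^2+A\abs U^2\big)\le(1+A-2A)\abs{\D U}^2+A+A^2\le A+A^2.
\]
The maximum principle yields ii) with $C=AB^2+A+A^2$.
\end{proof}

\begin{rem}
The equation for $\Rm$ is quadratic in $\D^2\phi$. This causes no difficulty, because $\D\phi$ is closed by itself. The first use of the lemma bounds $\D^2\phi$, and only afterwards does $\Rm$ join the list.
\end{rem}

\subsection{Interior-in-time estimates of all orders}

\begin{thm}\label{thm:est}
Let $(g(t),\phi(t))$ be a solution of $(RH)_\alpha$ on $[0,T)$, $T<\infty$. Assume that $\alpha$ is non-increasing, that $0<\ua\le\alpha\le\oa<\infty$, and that $\abs{\Rm}\le R_0$. Then there are constants $K=K(\ua,\oa,R_0,T,m,N)$ and $C_k=C_k(k,\oa,m,N)$ such that, on $M\times(0,T)$ and for all $k\ge0$,
\[
\abs{\D\phi}^2\le\frac Kt,\qquad
\abs{\Rm}^2+\abs{\D^2\phi}^2\le\frac{K^2}{t^2},\qquad
\abs{\D^k\Rm}^2+\abs{\D^{k+2}\phi}^2\le C_k\Big(\frac Kt\Big)^{k+2}.
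\]
\end{thm}

\begin{proof}
Fix $t_0\in(0,T)$ and put
\[
K_0=2\max\Big\{1,\;R_0T,\;\frac{mR_0T+m/2}{\ua}\Big\},\qquad\Lambda=\frac{K_0}{t_0}.
\]
By \eqref{eq:grad} and $R\le m\abs{\Rm}$, both $\abs{\D\phi}^2$ and $\abs{\Rm}$ are at most $\Lambda$ on $[t_0/2,t_0]$. This interval has length at least $1/\Lambda$. Evaluating $\Lambda g$, $\phi$ and $\alpha$ at time $t_0-(1-s)/\Lambda$, we thus obtain a solution for $s\in[0,1]$ with $\abs{\D\phi}\le1$, $\abs{\Rm}\le1$ and $0<\alpha\le\oa$. For this solution, define
\[
U_0=(\D\phi),\qquad U_{k+1}=(U_k,\D U_k,\Rm).
\]
By \eqref{eq:evol} and Lemma \ref{lem:main}\,i), every $U_k$ is closed, with an equation determined by $k$, $m$ and $N$. By Lemma \ref{lem:main}\,ii) and induction,
\[
\abs{U_k}\le B_k(k,\oa,m,N)\quad\text{on }M\times[1-2^{-k},1].
\]
The list $U_{k+1}$ contains $\D^k\Rm$ and $\D^{k+2}\phi$. Scaling back from $s=1$, we find
\[
\abs{\D^k\Rm}^2+\abs{\D^{k+2}\phi}^2\le B_{k+1}^2\Lambda^{k+2}\quad\text{at time }t_0.
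\]
Take $C_k=B_{k+1}^2$ and $K=K_0\max\{1,B_1\}$.
\end{proof}

\subsection{Long-time existence}

The passage from the estimates to the continuation of the flow follows Hamilton \cite[Section 14]{H82}.

\begin{thm}\label{thm:ext}
Let $(g(t),\phi(t))$ be a solution of $(RH)_\alpha$ on $[0,T)$, $T<\infty$, with $\alpha$ non-increasing and $0<\ua\le\alpha\le\oa<\infty$. If the solution has no smooth continuation past $T$, then
\[
\limsup_{t\nearrow T}\,\max_M\abs{\Rm(\cdot,t)}=\infty.
\]
\end{thm}

\begin{proof}
Suppose that $\abs{\Rm}$ is bounded. Let $\sC$ be the class of time-dependent tensors $X$ on $M$ such that $\abs{\D^jX}_{g(t)}$ is bounded on $M\times[T/2,T)$ for each $j\ge0$. By Theorem \ref{thm:est}, $\sC$ contains $\dt g$, $\dt\Gamma$ and the components of $\dt\phi$ in an embedding $N\subset\RR^d$. In particular, the metrics $g(t)$ are uniformly equivalent to $\hat g=g(T/2)$. Let $D$ be the connection of $\hat g$ and let $A=\D-D$.

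We claim that every $X\in\sC$ is bounded in $C^k(M,\hat g)$, uniformly on $[T/2,T)$, for every $k$. For $k=0$ this is the equivalence of the metrics. Assume it for some $k$. Then $\dt A=\dt\Gamma$ is bounded in $C^k$, and by integration so is $A$. Since $\D X\in\sC$, also $DX=\D X+A*X$ is bounded in $C^k$. This proves the claim for $k+1$.

Hence $\dt g$ and $\dt\phi$ are bounded in every $C^k$, and $(g(t),\phi(t))$ converges smoothly to a metric and a map into $N$ as $t\nearrow T$. Restart the flow from this limit using Proposition \ref{prop:short}. The equations express all time derivatives through spatial ones, so the two solutions join smoothly at $T$. This is a contradiction.
\end{proof}

\section{Entropy power and non-collapsing theorem}

In this section, $\alpha$ need only be nonnegative and non-increasing.

\subsection{Concavity of the entropy power}

Let $u=e^{-f}>0$ solve the adjoint heat equation $\dt u=-\Delta u+Su$ on $M\times[0,t_0]$. Since $\dt dV=-S\,dV$, the measure $d\mu=u\,dV$ satisfies
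\begin{equation}\label{eq:adj}
\frac d{dt}\int_Mw\,d\mu=\int_M\Box w\,d\mu
\end{equation}
for every smooth function $w$. Its total mass is therefore constant, and we take it to be $1$. Define
\[
H=\int_M\log u\,d\mu,\qquad F=\int_M\big(S+\abs{\D f}^2\big)d\mu,\qquad\sN=e^{-2H/m}.
\]
The function $\sN$ is the entropy power, and $F$ is M\"uller's version of Perelman's energy. The formula for $F'$ below is also his \cite[Section 3]{Mu}.

\begin{prop}\label{prop:concave}
We have $H'=F$ and $F'\ge\frac2mF^2$. Consequently $\sN$ is concave, and
\begin{equation}\label{eq:tangent}
\sN(0)\le\sN(t_0)\Big(1+\tfrac{2t_0}mF(t_0)\Big).
\end{equation}
\end{prop}

\begin{proof}
The equation for $u$ reads $\Box f=\abs{\D f}^2-2\Delta f-S$. As $\int\Delta f\,d\mu=\int\abs{\D f}^2d\mu$, formula \eqref{eq:adj} gives $H'=F$.

Put $Q=\sS+\D^2f$ and $W=(\D_if)\phi_i$. By \eqref{eq:div} and $\D_i\D_i\D_jf=\D_j\Delta f+R_{ij}\D_if$,
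\[
u^{-1}\D_i(uQ_{ij})=-\tfrac12\D_j\Box f-\alpha\scal{\tau-W,\phi_j}.
\]
Multiplying by $u\D_jf$ and integrating, we get
\[
\int_M\scal{\D\Box f,\D f}\,d\mu=2\int_M\big(\scal{Q,\D^2f}-\alpha\scal{\tau-W,W}\big)d\mu.
\]
By \eqref{eq:norm} and \eqref{eq:comm}, $\Box\abs{\D f}^2=2\scal{\D\Box f,\D f}-2\alpha\abs W^2-2\abs{\D^2f}^2$. Inserting these two identities and \eqref{eq:S} into \eqref{eq:adj} yields
\[
F'=\int_M\big(2\abs Q^2+2\alpha\abs{\tau-W}^2-\dot\alpha\abs{\D\phi}^2\big)d\mu
\ge\frac2m\Big(\int_M\tr Q\,d\mu\Big)^2=\frac2mF^2.
\]
Thus $\sN'=-\frac2mF\sN$ and $\sN''=-\frac2m(F'-\frac2mF^2)\sN\le0$. Inequality \eqref{eq:tangent} says that $\sN$ lies below its tangent line at $t_0$.
\end{proof}

\subsection{No local collapsing}

We recall the notion of collapsing used in \cite{Mu}.

\begin{defn}
A solution on $[0,T)$ is \emph{locally collapsing at $T$} if there are times $t_k\nearrow T$ and $g(t_k)$-balls $B_k$ of radii $r_k$ such that $r_k^2/t_k$ is bounded, $\abs{\Rm}\le r_k^{-2}$ on $B_k\times[t_k-r_k^2,t_k]$, and $r_k^{-m}\vol(B_k)\to0$.
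\end{defn}

\begin{thm}\label{thm:nlc}
Let $(g(t),\phi(t))$ be a solution of $(RH)_\alpha$ on $[0,T)$, $T<\infty$, with $\alpha\ge0$ non-increasing. There is a constant $L$, depending only on the solution on $[0,T/2]$, with the following property. If $t_0\in[T/2,T)$ and $S(\cdot,t_0)\le mr^{-2}$ on a $g(t_0)$-ball $B(x,r)$, then
\[
r^{-m}\vol B(x,r)\ge\frac1{2L}\big(r^2+2^{m+7}T\big)^{-m/2}.
\]
In particular, the solution is not locally collapsing at $T$.
\end{thm}

\begin{proof}
The adjoint heat equation is linear with smooth coefficients on $M\times[0,T/2]$. It therefore has a fundamental solution \cite{Gu}: there is a continuous function $G$ on $M\times M$ such that every solution satisfies $u(y,0)=\int G(y,z)u(z,T/2)\,dV_{g(T/2)}(z)$. Let $L=\max G$. Every positive solution of mass $1$ then has $u(\cdot,0)\le L$, and so $\sN(0)\ge L^{-2/m}$.

Given a smooth $v>0$ with $\int v^2dV_{g(t_0)}=1$, solve the equation backwards from $u(t_0)=v^2$. By \eqref{eq:tangent},
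\begin{equation}\label{eq:stam}
L^{-2/m}\le\exp\Big(-\frac2m\int_Mv^2\log v^2\,dV\Big)\Big(1+\frac{2t_0}m\int_M\big(4\abs{\D v}^2+Sv^2\big)dV\Big),
\end{equation}
where from now on everything refers to $g(t_0)$. Approximating uniformly and in $W^{1,2}$, we see that \eqref{eq:stam} holds for all Lipschitz $v\ge0$ with $\int v^2dV=1$.

The ratio $\theta(s)=s^{-m}\vol B(x,s)$ has a positive infimum on $(0,r]$. Choose $s\in(0,r]$ where $\theta$ is at most twice this infimum. Then
\[
\theta(r)\ge\tfrac12\theta(s),\qquad\vol B(x,s/2)\ge2^{-m-1}\vol B(x,s).
\]
Let $v$ be the multiple of $(s-d(x,\cdot))_+$ with $\int v^2dV=1$. By Jensen's inequality, the first factor in \eqref{eq:stam} is at most $(\vol B(x,s))^{2/m}$. For the second factor,
\[
\int_M\big(4\abs{\D v}^2+Sv^2\big)dV\le\frac{4\vol B(x,s)}{(s/2)^2\vol B(x,s/2)}+\frac m{r^2}\le\frac{2^{m+5}+m}{s^2}.
\]
Hence $L^{-2/m}\le\theta(s)^{2/m}(r^2+2^{m+7}T)$, which gives the volume bound.

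Finally, along a collapsing sequence the radii $r_k$ would be bounded, and $S\le R\le mr_k^{-2}$ would hold on $B_k$ at time $t_k$. The volume bound rules this out.
\end{proof}

\appendix
\section{Commutator identities}

Let $g(t)$ be any family of metrics, write $\dt g=-2\sS$, and let $E$ be a bundle with connection over space-time. We define $\D_t$ on $TM$, the operator $\Box$, the curvature $\Omega$ and $Y_i=\Omega_{ti}-\D_p\Omega_{pi}$ as in Section 2.3.

\begin{lemma}\label{lem:comm}
Every section $X$ of $E$ satisfies
\[
(\Box\D X)_i=\D_i\Box X+(S_{ip}-R_{ip})\D_pX-2\Omega_{pi}\D_pX+Y_iX.
\]
For $E=TM$, whose spatial curvature is $\Rm$, we have
\[
(\Box\Omega)_{ij}=\D_iY_j-\D_jY_i+(\Rm*\Rm+\sS*\Rm)_{ij}.
\]
\end{lemma}

\begin{proof}
Coordinate fields satisfy $\D_t\partial_i=-\sS(\partial_i)$, so
\[
(\D_t\D X)_i=\D_i\D_tX+\Omega_{ti}X+S_{ip}\D_pX.
\]
Two applications of the Ricci identity give
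\[
(\Delta\D X)_i=\D_p(\D_i\D_pX+\Omega_{pi}X)
=\D_i\Delta X+R_{ip}\D_pX+2\Omega_{pi}\D_pX+(\D_p\Omega_{pi})X.
\]
The first formula is the difference of these two.

For the second, the Bianchi identity in the directions $\dt,\partial_i,\partial_j$ reads
\[
(\D_t\Omega)_{ij}=\D_i\Omega_{tj}-\D_j\Omega_{ti}+(\sS*\Rm)_{ij}.
\]
Substitute $\Omega_{tj}=Y_j+\D_p\Omega_{pj}$. Commuting derivatives and using the spatial Bianchi identity, we have
\[
\D_i\D_p\Omega_{pj}-\D_j\D_p\Omega_{pi}
=\D_p(\D_i\Omega_{pj}-\D_j\Omega_{pi})+(\Rm*\Rm)_{ij}
=\Delta\Omega_{ij}+(\Rm*\Rm)_{ij}.\qedhere
\]
\end{proof}

\end{document}
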